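\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\FS}{\mathsf{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\TG}{\widetilde{G}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Coker}{\mathsf{Coker}}
\DeclareMathOperator{\Cone}{\mathsf{Cone}}
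\DeclareMathOperator{\Img}{\mathsf{Im}}
\DeclareMathOperator{\codim}{\mathsf{codim}}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\ad}{\mathsf{ad}}

\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of Kuznetsov's theorem on hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kuznetsov's theorem on the derived categories of
orthogonal linear sections of a variety with an exceptional pair and of its dual.
Sections of all codimensions, singular or not, are compared by one argument.
The same argument, combined with Bridgeland's trick, shows that the exceptional
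collection is full.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section*{Introduction}

A linear section of a Fano variety inherits some exceptional bundles from the
ambient variety, and the rest of its derived category can often be found on
another variety. For a smooth intersection of two even-dimensional quadrics,
Bondal and Orlov \cite{BO} found it on a hyperelliptic curve.
Kuznetsov \cite{K1} recognized this as a homological form of projective duality.
He started from a variety $X\to\PP(V)$ of index $i$ with an exceptional collection
$$
(E_1(1),E_2(1),\dots,E_1(i),E_2(i)) \leqno{(*)}
$$
and a variety $Y\to\PP(V^*)$ with an Azumaya algebra $\CA_Y$ and two modules
$F_1$, $F_2$. Under explicit conditions, which we recall in section~1,
he proved the following.

\begin{theo}[\cite{K1}]
The variety $Y$ is smooth and $\omega_Y\cong\CO_Y(i-\dim V)$.
Let $X_L$ and $Y_L$ be the orthogonal linear sections defined by an admissible
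subspace $L\subset V^*$ of dimension $r$. If $r\le i$, then $\D^b(X_L)$ has a
semiorthogonal decomposition into $\D^b(Y_L,\CA_Y)$ and $2(i-r)$ twists of $E_1$, $E_2$.
If $r\ge i$, then $\D^b(Y_L,\CA_Y)$ has a semiorthogonal decomposition into
$\D^b(X_L)$ and $2(r-i)$ twists of $F_2^*$, $F_1^*$.
\end{theo}

There are two things to prove here. The first is \emph{recognition}: the collection
$(*)$, which is not assumed to be full, is full, and $\D^b(Y,\CA_Y)$ is the whole
nontrivial part of the derived category of the universal hyperplane section of $X$.
The second is \emph{comparison} of $X_L$ with $Y_L$. In \cite{K1} they are proved
together. A computation of convolutions of kernels is followed by five inductions
on $r$, some ascending and some descending, which pass from one Grassmannian to
the next through flag varieties.

The comparison later became the fundamental theorem of homological projective
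duality \cite{K2}, and it has been reproved several times.
Perry \cite{P} extended the inductive proof to linear categories.
Rennemo \cite{Re} used matrix factorizations and variation of GIT stability.
The most elementary proofs we know are those of Thomas \cite{T}, for smooth $X_L$,
and of Jiang, Leung and Xie \cite{JLX}. They construct two semiorthogonal
decompositions for the family of hyperplane sections over $\PP(L)$, obtain fully
faithful functors by mutating one against the other, and then prove generation
by a further argument, which is the most delicate step.
All these works start from a full Lefschetz decomposition, and either define the dual
as a category or assume that it has been identified with $\D^b(Y)$.
To deduce the theorem above from them one still needs the recognition part of~\cite{K1}.

The proof below covers both parts, with no induction on $r$.
Its main point is proposition~\ref{compare}. We define the common component on each
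side by a condition on the direct image in the ambient smooth variety, and not as an
orthogonal. A Koszul complex then shows that the natural functor between the two
components kills no nonzero object. One application of the octahedron axiom, repeated,
shows that the functor has a fully faithful left adjoint. So it is an equivalence.
Neither of the two decompositions just mentioned is needed, no generation argument
is left over, and the cases $r\le i$ and $r\ge i$ are treated together.
The argument does not use fullness of $(*)$, so it can also serve to prove it.

Several ingredients are borrowed. The functor $\Psi$ of section~3, the periodicity
of its kernel, and the idea of getting fullness from Bridgeland's trick \cite{Br} on
the family of Calabi--Yau sections come from \cite{K1}. The proof that $Y$ is smooth
and $\Psi$ is fully faithful follows the method of Bridgeland--Maciocia \cite{BM} and
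Bridgeland--King--Reid \cite{BKR}. The functor $J$ of section~4 appears in \cite{O2}
and is the starting point of \cite{T}. Lemma~\ref{slide} is a variant of the mutation
estimates in \cite[Lemma~5.6]{K2}, \cite{T} and \cite{JLX}, and our description of
the common component is close to the windows of \cite{Re}.
No result of \cite{K1}, and no theorem of homological projective duality, is used.

Section~1 contains the statement and a plan of the proof, and section~2 collects the
general facts we need. In section~3 we embed $\D^b(Y,\CA_Y)$ into the derived category
of the universal hyperplane section. In section~4 we compare the linear sections and
finish the proof.

\section{Statement of results}

We work over an algebraically closed field $\kk$ of characteristic zero and keep the
labels of \cite{K1}. The {\bf data} are:
\begin{enumerate}
\item[(D.1)] a morphism $f:X\to\PP(V)$ from a smooth projective variety; we put $N=\dim V$;
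\item[(D.2)] vector bundles $E_1$, $E_2$ on $X$; we put $W=\Hom(E_1,E_2)^*$;
\item[(D.3)] a closed subset $\BZ\subset\PP(V^*)$ with complement $\BP$, a morphism
$g:Y\to\BP$ from a variety $Y$, and a sheaf of Azumaya algebras $\CA_Y$ on $Y$;
\item[(D.4)] locally projective $\CA_Y$-modules $F_1$, $F_2$ of finite rank;
\item[(D.5)] a linear map $\phi:W\to\Hom_{\CA_Y}(F_1,F_2)$.
\end{enumerate}
Nothing is assumed about the singularities of $Y$. Put $\CO_X(1)=f^*\CO(1)$ and
$\CO_Y(1)=g^*\CO(1)$, and let $Q\subset X\times Y$ be the zero scheme of the canonical
section of $\CO_X(1)\boxtimes\CO_Y(1)$. The map $\phi$ gives morphisms
$W\otimes F_1\to F_2$ and $W\otimes F_2^*\to F_1^*$. With the coevaluation
$E_1\to W\otimes E_2$ they define
$$
\ad(\phi):W\otimes F_2^*\boxtimes F_1\to F_2^*\boxtimes F_2\oplus F_1^*\boxtimes F_1,
\qquad
e:E_1\boxtimes F_1\to E_2\boxtimes F_2
$$
on $Y\times Y$ and on $X\times Y$. The {\bf conditions} are:
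\begin{enumerate}
\item[(C.1)] no hyperplane of $\PP(V)$ contains $f(X)$;
\item[(C.2)] $\omega_X\cong\CO_X(-i)$ with $i>0$;
\item[(C.3)] the collection $(*)$ is exceptional, and $\Ext^{>0}(E_1,E_2)=0$;
\item[(C.4)] the morphism $g$ is projective;
\item[(C.5)] $\Coker\ad(\phi)\cong\Delta_*\CA_Y$ for the diagonal $\Delta:Y\to Y\times Y$;
\item[(C.6)] $e$ is injective, and $\CE=\Coker e$ is scheme-theoretically supported on $Q$;
\item[(C.7)] $\codim_{Y\times Y}(Y\times_\BP Y)$ is equal to $d:=\dim X+N-2i$;
\item[(C.8)] every hyperplane of $\PP(V^*)$ meets $\BZ$ in dimension at most $N-i-2$.
\end{enumerate}

For a subspace $L\subset V^*$ of dimension $r$ put
$X_L=X\times_{\PP(V)}\PP(L^\perp)$ and $Y_L=Y\times_{\PP(V^*)}\PP(L)$.

\begin{definition}
The subspace $L$ is {\sf admissible} if $\PP(L)\subset\BP$, the scheme $X_L$ has
codimension $r$ in $X$, and $Y_L$ has codimension $N-r$ in $Y$.
Empty sections are allowed.
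\end{definition}

\begin{theorem}[Kuznetsov]\label{main}
Assume {\rm(C.1)--(C.8)}. Then

\noindent $1)$ $Y$ is smooth and $\omega_Y\cong\CO_Y(i-N)$;

\noindent $2)$ every admissible $L\subset V^*$ of dimension $r$ gives semiorthogonal decompositions
\begin{align*}
\D^b(X_L)&=\langle\D^b(Y_L,\CA_Y),E_1(1),E_2(1),\dots,E_1(i-r),E_2(i-r)\rangle
&&\text{if }r\le i,\\
\D^b(Y_L,\CA_Y)&=\langle\D^b(X_L),F_2^*(i-r),F_1^*(i-r),\dots,F_2^*(-1),F_1^*(-1)\rangle
&&\text{if }r\ge i.
\end{align*}
\end{theorem}

For $T\to\BP$ let $\CH_T\subset X\times T$ be the corresponding family of hyperplane
sections. Let $\CC_T\subset\D^b(\CH_T)$ consist of the objects whose direct image on
$X\times T$ is built from $E_1\boxtimes\D^b(T)$ and $E_2\boxtimes\D^b(T)$.
The proof has four steps.

\begin{description}
\item[Step 1]
The kernel $\CE$ embeds $\D^b(Y,\CA_Y)$ into $\CC_\BP$, and it still gives an embedding
after base change. We check this on the points of $Y$, and obtain part $1)$ along the
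way (section~\ref{uhs}).
\item[Step 2]
For $T=\PP(L)$, an explicit subcategory of $\CC_T$ is equivalent to an explicit
subcategory of $\D^b(X_L)$. The same holds in families of subspaces $L$.
The variety $Y$ plays no role here (subsection~\ref{sscompare}).
\item[Step 3]
For the universal family with $r=i$, Bridgeland's trick shows that the composition of
the functors of steps 1 and 2 is essentially surjective. Hence $(*)$ is full and
$\D^b(Y,\CA_Y)\cong\CC_\BP$ (subsection~\ref{ssfull}).
\item[Step 4]
The two subcategories of step 2 are then the orthogonals to the two exceptional
collections in the theorem (subsections~\ref{ssexc} and~\ref{ssproof}).
\end{description}

\section{Homological background}

\subsection{Conventions}

Functors between derived categories are derived, $\D^b$ is the bounded derived category
of coherent sheaves, and $\Hom^\bullet=\bigoplus_k\Ext^k$. Angle brackets denote the
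strictly full triangulated subcategory generated by their contents. A semiorthogonal
sequence of triangulated subcategories is a semiorthogonal decomposition of the
subcategory it generates, and the projections to its components are exact functors.

On $Y$, and on schemes over $Y$, we always use right $\CA_Y$-modules and drop $\CA_Y$
from the notation. We regard $F_s$ and $\CE$ as left modules, so that $F_s^*\in\D^b(Y)$,
and products such as $G\otimes F_s$ are taken over~$\CA_Y$. For a closed point $y$ we
write $\CO_y$ for the simple module supported at $y$. The algebra $\CA_Y$ is a matrix
algebra \'etale locally and over $\widehat\CO_{Y,y}$. So local questions reduce to the
case $\CA_Y=\CO_Y$ by Morita equivalence.

\subsection{Kernel functors and Bridgeland's trick}

Let $S$ and $S'$ be quasiprojective varieties, with $S'$ smooth and $S$ possibly
carrying an Azumaya algebra. Let $\CP$ be a perfect complex on $S\times S'$ whose
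support is proper over both factors, and let $\Phi:\D^b(S)\to\D^b(S')$ be the functor
with kernel $\CP$. By Grothendieck duality $\Phi$ has a left adjoint $\Phi^*$ with
kernel $\CP^\vee\otimes\omega_{S'}[\dim S']$. It takes values in perfect complexes.
If $S$ is smooth as well, there is also a right adjoint, with kernel
$\CP^\vee\otimes\omega_S[\dim S]$. Thus
\begin{equation}\label{adj}
\Phi^!\cong\FS_S\circ\Phi^*\circ\FS_{S'}^{-1},
\qquad\text{where }\FS_S=(-)\otimes\omega_S[\dim S].
\end{equation}
The same kernels give the adjoints on unbounded complexes of quasicoherent sheaves.
Formula \eqref{adj} is inherited by compositions.

\begin{lemma}[cf.\ \cite{Br}]\label{trick}
Let $\Phi:\D^b(S)\to\D^b(S')$ be a composition of such kernel functors between smooth
varieties, with $S$ nonempty and $S'$ connected. If $\Phi$ is fully faithful and its
image is preserved by the twists by $\omega_{S'}^{\pm1}$, then $\Phi$ is an equivalence.
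\end{lemma}
\begin{proof}
These twists also preserve $\Ker\Phi^*={}^\perp(\Img\Phi)$, so $\Ker\Phi^!=\Ker\Phi^*$
by \eqref{adj}. Hence the decomposition $\D^b(S')=\langle\Ker\Phi^!,\Img\Phi\rangle$
is completely orthogonal. The derived category of a connected variety has no nontrivial
completely orthogonal decomposition \cite[Example~3.2]{Br}.
\end{proof}

\subsection{Short complexes of free modules}

If the derived fibers of a perfect complex at closed points lie in degrees $[a,b]$,
then it is locally a complex of free modules placed in these degrees.
We combine this with the following result of commutative algebra.

\begin{theorem}[{\cite{Ro}, \cite[Theorem~1.1]{BI}}]\label{nit}
Let $(R,\fm)$ be a noetherian local ring containing a field. Let $C$ be a complex of
finitely generated free $R$-modules in degrees $[-s,0]$ whose cohomology is nonzero
and of finite length. Then $s\ge\dim R$. If $s=\dim R$ and $H^0(C)\cong R/\fm$, then
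$R$ is regular and $C$ is a resolution of $R/\fm$.
\end{theorem}

\begin{remark}
For a Cohen--Macaulay ring this is elementary. If $H^{-h}(C)$ is the lowest nonzero
cohomology, then $\Ext^{-h}(R/\fm,C)\ne0$. But $\Ext^k(R/\fm,C)=0$ for $k<\dim R-s$.
So $s\ge\dim R+h$, and Serre's regularity criterion gives the rest.
We need the general case only to avoid assuming that $Y$ is Cohen--Macaulay.
The proof in \cite{K1} makes that assumption implicitly, when it estimates a Koszul
complex on $Y\times Y$.
\end{remark}

\subsection{Projective bundles}\label{sspb}

Let $\pi:P\to S$ be the projectivization of a vector bundle of rank $r$ on a smooth
variety. For $0\le a\le r-1$ put $\Lambda^a=\Omega^a_{P/S}\otimes\CO_P(a)$.
We use the following standard facts, due to Bott, Beilinson and Orlov (see \cite{O1}).
\begin{enumerate}
\item[(P.1)] Any $r$ consecutive subcategories $\pi^*\D^b(S)\otimes\CO_P(b)$, in the
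order of increasing $b$, form a semiorthogonal decomposition of $\D^b(P)$.
\item[(P.2)] We have $\pi_*(\Lambda^a\otimes\CO_P(-k))=0$ for $0\le k<a$.
The line bundle $\Lambda^{r-1}$ is $\CO_P(-1)$ up to a line bundle from $S$.
\item[(P.3)] If $\pi_*(U\otimes\Lambda^a)=0$ for all $a$, then $U=0$.
This follows from the resolution of the diagonal.
\end{enumerate}

\section{The universal hyperplane section}\label{uhs}

\subsection{Notation}

For a smooth variety $S$ put
$$
\CB_S(a)=\langle E_1(a)\boxtimes\D^b(S),E_2(a)\boxtimes\D^b(S)\rangle\subset\D^b(X\times S),
\qquad \CB_S=\CB_S(0).
$$
By (C.3) and the K\"unneth formula,
\begin{equation}\label{col}
\Hom^\bullet(\CB_S(a),\CB_S(a'))=0\qquad\text{for }0<a-a'<i.
\end{equation}

Let $u:T\to\BP$ be a morphism from a smooth quasiprojective variety, and write
$\CO(a,b)$ for $\CO_X(a)\boxtimes u^*\CO(b)$. Let $\alpha:\CH_T\to X\times T$ be the
embedding of the zero scheme of the canonical section of $\CO(1,1)$. By (C.1) it is a
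Cartier divisor, flat over $T$. So every $U\in\D^b(X\times T)$ fits into an exact triangle
\begin{equation}\label{div}
U(-1,-1)\to U\to\alpha_*\alpha^*U.
\end{equation}
Define a triangulated subcategory
$$
\CC_T=\{G\in\D^b(\CH_T)\mid\alpha_*G\in\CB_T\}.
$$

The map $e$ is invertible outside $Q$, and by (C.1) no fiber $X\times\{y\}$ lies in $Q$.
So $Q$ is a Cartier divisor, $e$ is injective on every such fiber, and therefore $\CE$
is flat over $Y$. Put $Y_T=Y\times_\BP T$. The pullback of $\CE$ to
$Q\times_YY_T=\CH_T\times_TY_T$ is flat over $Y_T$, and its support is proper over both
factors. Taken as a kernel, it defines a functor
$$
\Psi_T:\D^b(Y_T)\to\D^b(\CH_T).
$$
This functor commutes with twists by line bundles from $T$. Denote the projection
$Y_T\to T$ again by~$g$. Then (C.6) gives an exact triangle
\begin{equation}\label{res}
E_1\boxtimes g_*(G\otimes F_1)\to E_2\boxtimes g_*(G\otimes F_2)\to\alpha_*\Psi_TG,
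\end{equation}
so $\Psi_T$ takes values in $\CC_T$.

For $T=\BP$ we write $\CH$ and $\Psi$. The variety $\CH$ is open in a
$\PP^{N-2}$-bundle over $X$. So it is smooth, and
\begin{equation}\label{omegah}
\dim\CH=d+2i-2,\qquad\omega_\CH\cong\CO(1-i,1-N).
\end{equation}
Since $\CH$ is smooth and $\CE$ is flat over $Y$, the sheaf $\CE$ is a perfect complex
on $\CH\times Y$. In particular $\Psi$ has a left adjoint $\Psi^*$.

\begin{theorem}\label{ff}
The variety $Y$ is smooth of dimension $d$, the functor $\Psi$ is fully faithful, and
$\omega_Y\cong\CO_Y(i-N)$.
\end{theorem}

\subsection{Preparations}

\begin{lemma}\label{serre}
There is an isomorphism, natural in $G,G'\in\D^b(Y)$,
$$
\Hom(\Psi G,\Psi(G'(i-N))[d])\cong\Hom(\Psi G,\FS_\CH\Psi G').
$$
\end{lemma}
\begin{proof}
The restriction of $e$ to the divisor $Q$ has cokernel $\CE$ and kernel $\CE(-1,-1)$.
This gives a morphism $\CE\to\CE(-1,-1)[2]$ on $Q$ whose cone is built from the two
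bundles $(E_s\boxtimes F_s)|_Q$. It induces natural morphisms
$$
(\Psi G'')(-t,-t)[2t]\to(\Psi G'')(-t-1,-t-1)[2t+2],\qquad G''\in\D^b(Y),
$$
with cones in $\langle\alpha^*\CB_\BP(-t)\rangle$. For $U\in\CB_\BP(-t)$ and
$0\le t\le i-2$, duality for $\alpha$ and \eqref{col} give
$$
\Hom^\bullet(\Psi G,\alpha^*U)=\Hom^\bullet(\alpha_*\Psi G,U(-1,-1)[1])=0.
$$
Hence $\Hom(\Psi G,\Psi G'')\cong\Hom(\Psi G,(\Psi G'')(1-i,1-i)[2i-2])$.
Take $G''=G'(i-N)[d]$ and use \eqref{omegah}.
\end{proof}

If $G$ is a module of finite length on $Y$, then $\Psi G$ is a sheaf, because $\CE$ is
flat over $Y$. Its support is finite over $X$. Put $P_y=\Psi\CO_y$. This sheaf is
supported on the fiber of $\CH$ over $g(y)$.

\begin{lemma}\label{hom}
We have $P_y\ne0$, and $\dim\Hom(P_y,\Psi G)\le\dim\Hom(\CO_y,G)$ for every module $G$
of finite length.
\end{lemma}
\begin{proof}
Put $G_s=H^0(Y,G\otimes F_s)=\Hom(F_s^*,G)$ and $R_s=H^0(Y,\CO_y\otimes F_s)$.
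The map $\phi$ makes $(G_1,G_2)$ and $(R_1,R_2)$ representations of the quiver with two
vertices and space of arrows $W$. Tensoring (C.5) with $\CO_y$ along the second factor,
we get an exact sequence
$$
W\otimes R_1\otimes F_2^*\to R_2\otimes F_2^*\oplus R_1\otimes F_1^*\to\CO_y\to0.
$$
So $(R_1,R_2)\ne0$, and $\Hom(\CO_y,G)$ is the space of morphisms of representations
$(R_1,R_2)\to(G_1,G_2)$.

By \eqref{res} the direct image of $\Psi G$ on $X$ is the cokernel of an injective map
$E_1\otimes G_1\to E_2\otimes G_2$, and similarly for $P_y$. Since
$\Hom^\bullet(E_2,E_1)=0$, a morphism between these two cokernels lifts uniquely to their
resolutions. Since $\Hom(E_s,E_s)=\kk$, the lifts are exactly the morphisms of
representations. Both claims follow, because the direct image under a finite morphism
is faithful on sheaves.
\end{proof}

\subsection{Proof of theorem~\ref{ff}}

The sheaves $P_y$ have proper supports. So Serre duality and lemma~\ref{serre} give
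$$
\Ext^k(P_y,P_z)^*\cong\Ext^{d-k}(P_z,P_y).
$$
Thus $\Ext^k(P_y,P_z)=0$ unless $0\le k\le d$. If $y\ne z$, it also vanishes for
$k=0$ and $k=d$, by lemma~\ref{hom}.

\emph{Distinct points.}
Let $\CE'$ and $\CE''$ be the two pullbacks of $\CE$ to $\CH\times Y\times Y$, viewed as
perfect complexes of $\CO$-modules. The direct image $C$ of $\CE'^\vee\otimes\CE''$ on
$Y\times Y$ is perfect, and its derived fiber at $(y,z)$ is a direct sum of a positive
number of copies of $\RHom(P_y,P_z)$. Hence $C$ is supported on $Y\times_\BP Y$, and
outside the diagonal it is locally a complex of free modules in degrees $[1,d-1]$.
Suppose that the support of $C$ has a generic point outside the diagonal. By (C.7) the
local ring of $Y\times Y$ at this point has dimension at least $d$, which contradicts
theorem~\ref{nit}. Therefore $\Hom^\bullet(P_y,P_z)=0$ for $y\ne z$.

\emph{Smoothness.}
The perfect complex $\Psi^*P_y$ satisfies $\Ext^k(\Psi^*P_y,\CO_z)=\Ext^k(P_y,P_z)$.
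So it is supported at $y$, and over $R=\widehat\CO_{Y,y}$ it is a complex of free
modules in degrees $[-d,0]$. Let $M$ be its cohomology in degree $0$. For $G$ of finite
length we have $\Hom(M,G)=\Hom(P_y,\Psi G)$. Taking $G=\CO_y$ we see that $M\ne0$.
Now take $G=\Hom_\kk(R/\fm^k,\kk)$, where $\fm^kM=0$. Then $\Hom(M,G)=M^*$ and
$\Hom(\CO_y,G)=\kk$, so $M\cong R/\fm$ by lemma~\ref{hom}. Finally $\dim R\ge d$ by
(C.7), because $Y\times_\BP Y$ contains the diagonal. By theorem~\ref{nit} the ring $R$
is regular of dimension $d$, and $\Psi^*P_y\cong\CO_y$.

\emph{Full faithfulness.}
Since $Y$ is smooth, $\Psi^!$ exists. The counit $\Psi^*\Psi\CO_y\to\CO_y$ is nonzero,
hence invertible. So $\Psi$ is bijective on $\Hom^\bullet(\CO_y,G)$ for every
$G\in\D^b(Y)$. This means that the cone of the unit $G\to\Psi^!\Psi G$ is right
orthogonal to all $\CO_y$. Hence the cone is zero.

\emph{The canonical class.}
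By \eqref{adj}, lemma~\ref{serre} and the Yoneda lemma,
$$
\FS_Y\cong\FS_Y\Psi^*\Psi\cong\Psi^!\FS_\CH\Psi\cong(-)\otimes\CO_Y(i-N)[d].
$$
Put $\ell=\omega_Y(N-i)$. We obtain isomorphisms $\theta_G:G\to G\otimes\ell$, natural in
the coherent module $G$. Left multiplication by a local section of $\CA_Y$ extends to a
morphism into $\CA_Y$ from a coherent submodule, equal to $\CA_Y$ where the section is
defined. So by naturality $\theta_{\CA_Y}:\CA_Y\to\CA_Y\otimes\ell$ is an isomorphism of
bimodules. Passing to the centralizers of $\CA_Y$ we get $\CO_Y\cong\ell$.
\qed

\subsection{Base change}

\begin{lemma}\label{bc}
Assume that $u:T\to\BP$ is Tor-independent of $g$.

\noindent$(i)$ The functor $\Psi_T$ is fully faithful.

\noindent$(ii)$ If $u$ is smooth and surjective and $\Img\Psi_T=\CC_T$, then $\Img\Psi=\CC_\BP$.

\noindent$(iii)$ If $u$ is a closed embedding and $\Img\Psi=\CC_\BP$, then $\Img\Psi_T=\CC_T$.
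\end{lemma}
\begin{proof}
In this proof we extend the functors to unbounded complexes of quasicoherent sheaves,
and write $u$ also for its base changes. The functor $\Psi$ remains fully faithful,
since $\Psi$ and $\Psi^!$ commute with direct sums and perfect complexes generate.
The functor $\Psi_T$ commutes with direct sums, so it has a right adjoint $\Psi_T^!$
by Brown representability \cite{N}. Base change and the projection formula give
isomorphisms $u^*\Psi\cong\Psi_Tu^*$ and $\Psi u_*\cong u_*\Psi_T$, which correspond to
each other under adjunction. Passing to right adjoints in the first one, we get
$u_*\Psi_T^!\cong\Psi^!u_*$.

$(i)$ These isomorphisms identify $u_*$ of the unit $G\to\Psi_T^!\Psi_TG$ with the unit
at $u_*G$. So $u_*$ kills its cone $C$. Twisting $G$, we see that $u_*(C\otimes\ell)=0$
for every line bundle $\ell$ on $T$. An ample line bundle on $T$ is relatively ample for
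$Y_T\to Y$, so $C=0$.

$(ii)$ The cone of the counit at an object of $\CC_\BP$ lies in $\CC_\BP\cap\Ker\Psi^!$.
So it suffices to show that any $G$ in this intersection is zero. We have
$u^*G\in\CC_T$, so $u^*G\cong\Psi_TG'$ for some $G'$, and $u_*u^*G\cong\Psi u_*G'$. Then
$$
u_*G'\cong\Psi^!u_*u^*G\cong\Psi^!(G\otimes u_*\CO_T)\cong\Psi^!G\otimes u_*\CO_T=0.
$$
Hence $\Hom(u^*G,u^*G)=\Hom(G,u_*u^*G)=0$. Since $u$ is faithfully flat, $G=0$.

$(iii)$ Let $G\in\CC_T$. The complex $u_*\Psi_T^!G\cong\Psi^!u_*G$ is bounded and
coherent, hence so is $\Psi_T^!G$. The cone $C$ of $\Psi_T\Psi_T^!G\to G$ lies in
$\CC_T\cap\Ker\Psi_T^!$. Therefore $u_*C\in\CC_\BP\cap\Ker\Psi^!=0$, and $C=0$.
\end{proof}

\section{Semiorthogonal decompositions}

\subsection{Families of linear sections}\label{ssfam}

Let $B$ be a smooth quasiprojective variety, and let $\CL\subset V^*\otimes\CO_B$ be a
subbundle of rank $r\ge1$ such that $T=\PP_B(\CL)$ maps to $\BP$. Let
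$\iota:X_\CL\to X\times B$ be the embedding of the zero scheme of the canonical section
of $\CO_X(1)\boxtimes\CL^*$. We assume that $X_\CL$ is empty or has codimension $r$.
Only two cases will be used: $B$ a point, and $B$ open in $\Gr(i,V^*)$. Put
$$
m=\min(r,i).
$$

The base locus of a linear system lies in each of its members, so there is a
commutative diagram
$$
\begin{array}{ccccc}
X_\CL\times_BT&\xrightarrow{\ j\ }&\CH_T&\xrightarrow{\ \alpha\ }&X\times T\\[2pt]
{\scriptstyle p}\big\downarrow\ &&&&\ \big\downarrow{\scriptstyle\pi}\\[2pt]
X_\CL&\multicolumn{3}{c}{\xrightarrow{\qquad\quad\iota\qquad\quad}}&X\times B.
\end{array}
$$
We use the notation of subsection~\ref{sspb} for the projective bundle $\pi$.
In view of the Euler sequence $0\to\Lambda^1\to\CL^*\to\CO_T(1)\to0$, the canonical
section of $\CO_X(1)\boxtimes\CL^*$ restricts on $\CH_T$ to a section of
$\CN=\CO_X(1)\otimes\Lambda^1$. This section is regular, and its zero scheme is the image
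of $j$. Hence we have a pair of adjoint functors
$$
J=j_*p^*:\D^b(X_\CL)\to\D^b(\CH_T),\qquad J^!=p_*j^!:\D^b(\CH_T)\to\D^b(X_\CL),
$$
where $j^!=j^*(-)\otimes\det\CN[1-r]$. Note that $\alpha_*J\cong\pi^*\iota_*$.

In $\D^b(X\times T)$ consider the subcategories
$$
\CB(a,b)=\pi^*\CB_B\otimes\CO(a,b),\qquad
\CR=\langle\pi^*\D^b(X\times B)\otimes\CO(0,b)\mid 1-m\le b\le0\rangle.
$$
We will show that $J^!$ identifies the triangulated subcategories
\begin{align*}
\CC_T^\circ&=\{G\in\CC_T\mid\alpha_*G\in\CR\},\\
\CK&=\{M\in\D^b(X_\CL)\mid\iota_*M\in\langle\CB_B,\CB_B(1),\dots,\CB_B(m-1)\rangle\}.
\end{align*}

\subsection{The common component}\label{sscompare}

\begin{lemma}\label{koszul}
$(i)$ The unit $M\to J^!JM$ is invertible for all $M\in\D^b(X_\CL)$.

\noindent$(ii)$ If $G\in\CC_T^\circ$, then $J^!G\in\CK$. If moreover $J^!G=0$, then $G=0$.
\end{lemma}
\begin{proof}
The object $j_*j^!G$ is the product of $G$ with the dual Koszul complex
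$\CO\to\CN\to\dots\to\det\CN$. So $\iota_*J^!G=\pi_*\alpha_*j_*j^!G$ has a filtration
with factors $\kappa_a(G)[-a]$, where
$$
\kappa_a(G)=\CO_X(a)\otimes\pi_*(\alpha_*G\otimes\Lambda^a),\qquad 0\le a\le r-1.
$$
The projection to $\kappa_0(G)$ is induced by the counit $j_*j^!G\to G$.

$(i)$ For $G=JM$ we have $\alpha_*G=\pi^*\iota_*M$. So $\kappa_0(G)=\iota_*M$, and the
other factors vanish by (P.2). The composition $\iota_*M\to\iota_*J^!JM\to\kappa_0(G)$
is the identity and its second arrow is invertible. Hence so is the first arrow, and
so is the unit.

$(ii)$ Since $\alpha_*G\in\CB_T$, we have $\kappa_a(G)\in\CB_B(a)$. Since
$\alpha_*G\in\CR$, we have $\kappa_a(G)=0$ for $a\ge m$ by (P.2). Thus $J^!G\in\CK$.
The subcategories $\CB_B,\dots,\CB_B(m-1)$ are semiorthogonal by \eqref{col}, because
$m\le i$. So the factors are the projections of $\iota_*J^!G$ to these subcategories.
If $J^!G=0$, they all vanish, and then $\alpha_*G=0$ by (P.3).
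\end{proof}

The next lemma moves an object into $\CC_T$. The idea is that on $\CH_T$ the triangle
\eqref{div} lets us trade a piece of the direct image lying in $\CB(a,b)$ for a piece
lying in $\CB(a-1,b-1)$.

\begin{lemma}\label{slide}
Let $G\in\D^b(\CH_T)$ and assume that
$\alpha_*G\in\langle\CB_T,\CB(1,0),\dots,\CB(m-1,0)\rangle$.
Then there is a morphism $G\to\TG$ with $\TG\in\CC_T$ whose cone $C$ satisfies
\begin{equation}\label{cone}
\Hom^\bullet(C,\CC_T)=0,\qquad J^!C=0,\qquad\alpha_*C\in\CR.
\end{equation}
\end{lemma}
\begin{proof}
The objects satisfying \eqref{cone} form a triangulated subcategory. It contains
$\alpha^*U$ for all
\begin{equation}\label{box}
U\in\CB(a,b),\qquad 1\le a\le m-1,\quad 2-m\le b\le0.
\end{equation}
Indeed, the first property follows from adjunction and \eqref{col}, as $0<a<i$.
For the second, $j^!\alpha^*U$ is a pullback from $X_\CL$ twisted by $\CO_T(b-1)$, and
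$p_*$ kills it because $-r<b-1<0$. The third follows from \eqref{div}.

We now construct morphisms $G=G_{m-1}\to\dots\to G_1\to G_0$, with cones satisfying
\eqref{cone}, such that
$$
\alpha_*G_c\in\langle\CB_T,\ \CB(a,b)\mid 1\le a\le c,\ \ c+1-m\le b\le0\rangle.
$$
Then we can take $\TG=G_0$. Suppose that $G_c$ is given and $c\ge1$. By \eqref{col}
there is an exact triangle $U\to\alpha_*G_c\to U'$, where $U$ is built from the listed
subcategories with $a=c$, and $U'$ from the remaining ones. Let $G_{c-1}$ be the cone
of the adjoint morphism $\alpha^*U\to G_c$. The cone of $G_c\to G_{c-1}$ is
$\alpha^*U[1]$. It satisfies \eqref{cone}, since $U$ is built from objects as in
\eqref{box}. The octahedron axiom for $U\to\alpha_*\alpha^*U\to\alpha_*G_c$, together
with \eqref{div}, gives an exact triangle
$$
U(-1,-1)[1]\to U'\to\alpha_*G_{c-1}.
$$
So $\alpha_*G_{c-1}$ lies in the required subcategory.
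\end{proof}

\begin{proposition}\label{compare}
The functor $J^!$ induces an equivalence $\CC_T^\circ\cong\CK$.
\end{proposition}
\begin{proof}
Let $M\in\CK$ and $G=JM$. Since $\alpha_*G=\pi^*\iota_*M$, lemma~\ref{slide} applies
to $G$. We use the three properties \eqref{cone} in turn. By the third one
$\TG\in\CC_T^\circ$. By the first one
$$
\Hom(\TG,G')=\Hom(JM,G')=\Hom(M,J^!G')\qquad\text{for all }G'\in\CC_T^\circ.
$$
So $M\mapsto\TG$ is left adjoint to the functor $J^!:\CC_T^\circ\to\CK$ of
lemma~\ref{koszul}$(ii)$. The unit of this adjunction is $M\to J^!JM\to J^!\TG$.
It is invertible by lemma~\ref{koszul}$(i)$ and the second property. Consequently
$J^!$ kills the cone of the counit, and this cone is zero by lemma~\ref{koszul}$(ii)$.
\end{proof}

\subsection{Fullness}\label{ssfull}

This is the only place where (C.8) is used.

\begin{proposition}\label{full}
We have $\Img\Psi=\CC_\BP$ and $\D^b(X)=\langle E_1,E_2,\dots,E_1(i-1),E_2(i-1)\rangle$.
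\end{proposition}
\begin{proof}
The Koszul complex of the surjection $V^*\otimes\CO_X\to\CO_X(1)$ shows that
$E_1(N+1)$ lies in $\langle E_1(1),\dots,E_1(N)\rangle$. So $i\le N$ by (C.3).
Let $B\subset\Gr(i,V^*)$ be the open set of all $L$ with $\PP(L)\subset\BP$, and let
$\CL$ be the tautological bundle. By (C.8) we have $\dim\BZ\le N-i-1$, so a general
$\PP^{i-1}$ through any given point of $\BP$ misses $\BZ$. Thus $u:T\to\BP$ is
surjective. It is smooth, because $T$ is open in a flag variety. In particular $Y_T$ and
$\CH_T$ are smooth and $Y_T\ne\emptyset$.

The scheme $X_\CL$ is open in the Grassmann bundle of $i$-planes in
$\Ker(V^*\otimes\CO_X\to\CO_X(1))$. So, unless it is empty, it is smooth and connected,
of codimension $i$ in $X\times B$. Here $m=r=i$, so $\CC_T^\circ=\CC_T$ by (P.1).
Lemma~\ref{bc}$(i)$ and proposition~\ref{compare} give a chain of fully faithful functors
\begin{equation}\label{chain}
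\D^b(Y_T)\xrightarrow{\ \Psi_T\ }\CC_T\xrightarrow[\sim]{\ J^!\ }\CK\subset\D^b(X_\CL).
\end{equation}
It follows that $X_\CL\ne\emptyset$, and hence $i\le N-1$. The composition $J^!\Psi_T$
commutes with twists by line bundles from $B$. By (C.2) and the adjunction formula,
$\omega_{X_\CL}$ is the pullback of $\omega_B\otimes\det\CL^*$. So the composition is an
equivalence by lemma~\ref{trick}, and both embeddings in \eqref{chain} are equivalences.

For the first embedding this means that $\Img\Psi_T=\CC_T$. Then $\Img\Psi=\CC_\BP$ by
lemma~\ref{bc}$(ii)$.

For the second it means that $\CO_{(x,L)}\in\langle\CB_B,\dots,\CB_B(i-1)\rangle$ for all
$(x,L)\in X_\CL$. Every $x\in X$ occurs in such a pair. Indeed, the hyperplanes through
$f(x)$ form a $\PP^{N-2}\subset\PP(V^*)$, and by (C.8) a general $\PP^{i-1}$ in it misses
$\BZ$. Now let $M\in\D^b(X)$ be right orthogonal to all $E_s(a)$ with $0\le a\le i-1$.
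Then $M\boxtimes\CO_B$ is right orthogonal to the corresponding $\CB_B(a)$, hence to all
$\CO_{(x,L)}$. So the support of $M$ is empty. An exceptional collection on $X$ with zero
orthogonal is full.
\end{proof}

\subsection{The exceptional collections}\label{ssexc}

From now on $L$ is admissible of dimension $r\ge1$, the base $B$ is a point, and
$T=\PP(L)$. Thus $X_\CL=X_L$ and $Y_T=Y_L$. Since $Y$ is smooth, the $N-r$ linear
equations of $T$ form a regular sequence along $Y_L$. So $T\to\BP$ is Tor-independent
of $g$. By lemma~\ref{bc} and proposition~\ref{full} we get an equivalence
\begin{equation}\label{psil}
\Psi_T:\D^b(Y_L)\xrightarrow{\ \sim\ }\CC_T.
\end{equation}

\begin{lemma}\label{exc}
$(i)$ If $r<i$, then $(E_1(r),E_2(r),\dots,E_1(i-1),E_2(i-1))$ is an exceptional
collection on $X_L$.

\noindent$(ii)$ If $r>i$, then $(F_2^*(1),F_1^*(1),\dots,F_2^*(r-i),F_1^*(r-i))$ is an
exceptional collection on $Y_L$.
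\end{lemma}
\begin{proof}
$(i)$ Let $0\le k<i-r$. The Koszul resolution of $E_t(-k)|_{X_L}$ consists of $E_t(-k)$
and of sums of bundles $E_t(-k')$ with $0<k'<i$. So
$\Hom_{X_L}^\bullet(E_s,E_t(-k))=\Hom_X^\bullet(E_s,E_t(-k))$ by (C.3).

$(ii)$ Put $E_2'=E_2$ and $E_1'=\Cone(E_1\to W\otimes E_2)$. By (C.3) the pair
$(E_2',E_1')$ is exceptional and $\RHom(E_1',E_1[1])=\kk$. So by (C.6) the direct image
of $E_s'^\vee\otimes\CE$ on $Y$ is $F_s$. Therefore
\begin{equation}\label{rep}
\Hom^\bullet(E_s'\boxtimes\CO_T(b),\alpha_*\Psi_TG')\cong
H^\bullet(Y_L,G'\otimes F_s(-b))\cong\Hom^\bullet(F_s^*(b),G'),
\end{equation}
naturally in $G'\in\D^b(Y_L)$.

Take $G=\alpha^*(E_t'\boxtimes\CO_T(1))$. By \eqref{div}, $\alpha_*G$ is the cone of a
morphism $E_t'(-1)\boxtimes\CO_T\to E_t'\boxtimes\CO_T(1)$. The target lies in $\CB_T$.
The source lies in $\langle\CB(0,0),\dots,\CB(i-1,0)\rangle$ by proposition~\ref{full}.
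As $m=i$, lemma~\ref{slide} applies to $G$. By \eqref{cone}, \eqref{psil} and
\eqref{rep}, the objects $\TG$ and $\Psi_T(F_t^*(1))$ corepresent the same functor on
$\CC_T$, so they are isomorphic. Further, both morphisms
$$
E_t'\boxtimes\CO_T(1)\to\alpha_*G\to\alpha_*\TG
$$
have cones in $\CR$. By (P.1), $\CR$ is right orthogonal to $E_s'\boxtimes\CO_T(b)$ for
$1\le b\le r-i$. For these $b$, formula \eqref{rep} with $G'=F_t^*(1)$ gives
$$
\Hom^\bullet(F_s^*(b),F_t^*(1))\cong\Hom^\bullet(E_s',E_t')\otimes H^\bullet(T,\CO_T(1-b)).
$$
This is zero for $b>1$, and it is $\Hom^\bullet(E_s',E_t')$ for $b=1$.
\end{proof}

\subsection{Proof of the main theorem}\label{ssproof}

Part $1)$ is contained in theorem~\ref{ff}. For $r=0$, part $2)$ is
proposition~\ref{full} twisted by $\CO_X(1)$. Let $r\ge1$. The schemes $X_L$ and $Y_L$
are projective and the objects in lemma~\ref{exc} are locally projective, so
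$\Hom^\bullet$ from them to any object of $\D^b$ is finite-dimensional. Hence each of the
two collections, preceded by its right orthogonal, is a semiorthogonal decomposition.
It remains to identify the orthogonals.

Let $r\le i$, so that $m=r$. Then $\CC_T^\circ=\CC_T$ by (P.1). So $\CK\cong\D^b(Y_L)$ by
proposition~\ref{compare} and \eqref{psil}. By proposition~\ref{full}, an object $M$ lies
in $\CK$ exactly when $\Hom^\bullet(E_s(a),\iota_*M)=0$ for $s=1,2$ and $r\le a\le i-1$.
Thus
$$
\D^b(X_L)=\langle\D^b(Y_L),E_1(r),E_2(r),\dots,E_1(i-1),E_2(i-1)\rangle.
$$
The twist by $\CO_X(1-r)$ gives the first decomposition of theorem~\ref{main}.

Let $r\ge i$, so that $m=i$. Then $\CK=\D^b(X_L)$ by proposition~\ref{full}. So
$\CC_T^\circ\cong\D^b(X_L)$ by proposition~\ref{compare}. By (P.1), an object $\Psi_TG$
lies in $\CC_T^\circ$ exactly when $\pi_*(\alpha_*\Psi_TG\otimes\CO(0,-b))=0$ for
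$1\le b\le r-i$. By \eqref{res} this direct image is the cone of a morphism
$$
E_1\otimes\RHom(F_1^*(b),G)\to E_2\otimes\RHom(F_2^*(b),G).
$$
Since the pair $(E_1,E_2)$ is exceptional, the cone vanishes exactly when both terms do.
So \eqref{psil} identifies $\CC_T^\circ$ with the right orthogonal to these $F_s^*(b)$, and
$$
\D^b(Y_L)=\langle\D^b(X_L),F_2^*(1),F_1^*(1),\dots,F_2^*(r-i),F_1^*(r-i)\rangle.
$$
The twist by $\CO_Y(i-r-1)$ gives the second decomposition.
\qed

\begin{remark}
All the components are admissible on both sides, even for singular sections. Indeed,
$X_L$ and $Y_L$ are Gorenstein. By Serre duality $\Hom^\bullet$ into a locally projective
module is finite-dimensional too, and the right orthogonal to each collection is the left
orthogonal to its twist by the dualizing sheaf.
\end{remark}

\end{document}
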